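\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mp}{M_n^+(\RR)}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Eigenvalues of the Brenier map via two midpoint inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag and Kolesnikov proved that the logarithms of the eigenvalues of $D^2 \Phi$ satisfy
a Poincar\'e inequality with constant $4$, where $\nabla \Phi$ is the Brenier map between
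two log-concave probability measures on $\RR^n$. We give a short proof, with the same
constant, by running the transportation proof of the Pr\'ekopa-Leindler inequality twice,
once in the target and once in the source. No regularity theory is involved, and the
assumption that $\Phi$ is $C^2$-smooth is not needed.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Suppose that $\mu$ and $\nu$ are probability measures on $\RR^n$ with log-concave
densities. By the theorem of Brenier \cite{brenier} and McCann \cite{mccann95}, the measure
$\nu$ is the push-forward of $\mu$ under the gradient of a convex function $\Phi$.
At $\mu$-almost every point $x$ this function has a second-order Taylor expansion, with a
positive-definite Hessian
$$ H(x) = D^2 \Phi(x). $$
For a positive-definite matrix $A$ with eigenvalues $\lambda_1(A) \leq \ldots \leq \lambda_n(A)$
we put
$$ \Lambda(A) = \left( \log \lambda_1(A), \ldots, \log \lambda_n(A) \right) \in \RR^n. $$
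Throughout the paper, $X$ is a random vector with law $\mu$. The four statements below
are due to Klartag and Kolesnikov \cite{KK}, under the additional hypothesis that $\Phi$ is
$C^2$-smooth in the interior of the support of $\mu$. Our purpose is to give a simpler
proof, which also dispenses with that hypothesis.

\begin{theorem} \label{thm1}
For any two absolutely-continuous, log-concave probability measures $\mu, \nu$ on $\RR^n$
and any $1 \leq i \leq n$,
$$ \Var \left[ \log \lambda_i(H(X)) \right] \leq 4. $$
\end{theorem}

This bound is a special case of a Poincar\'e inequality. For a locally-Lipschitz function
$f$ on a Riemannian manifold, such as $\RR^n$, we use the notation
\begin{equation} \label{eq_slope}
|\nabla f|(x) = \limsup_{y \rightarrow x} \frac{|f(y) - f(x)|}{\dist(x,y)}.
\end{equation}
The definition in \cite{KK} lets both points tend to $x$. It gives a quantity that is at
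least as large, so our inequalities imply the ones stated there.

\begin{theorem} \label{thm2}
In the setting of Theorem \ref{thm1}, let $f: \RR^n \rightarrow \RR$ be locally-Lipschitz
with $\EE |\nabla f|^2(\Lambda(H(X))) < \infty$. Then $f(\Lambda(H(X)))$ is
square-integrable, and
$$ \Var \left[ f(\Lambda(H(X))) \right] \leq 4 \, \EE |\nabla f|^2(\Lambda(H(X))). $$
\end{theorem}

\begin{corollary} \label{cor1}
In the setting of Theorem \ref{thm1}, let $Z = f(\Lambda(H(X)))$ for a $1$-Lipschitz function
$f: \RR^n \rightarrow \RR$. Then $Z$ is integrable and $\EE \exp( |Z - \EE Z| / 6) \leq 2$.
\end{corollary}

The second derivative of $\Phi$ in a fixed direction obeys the same estimates.

\begin{theorem} \label{thm3}
In the setting of Theorem \ref{thm1}, let $0 \neq v \in \RR^n$ and $Y = \log ( H(X) v \cdot v )$.
\begin{enumerate}
\item[(i)] $\Var[Y] \leq 4$.
\item[(ii)] If $f: \RR \rightarrow \RR$ is locally-Lipschitz, then
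$\Var[f(Y)] \leq 4 \, \EE |\nabla f|^2(Y)$ provided that the right-hand side is finite.
\item[(iii)] If $f: \RR \rightarrow \RR$ is $1$-Lipschitz, then $f(Y)$ is integrable and
$\EE \exp( |f(Y) - \EE f(Y)| / 6) \leq 2$.
\end{enumerate}
\end{theorem}

As in \cite{KK}, the underlying result is a Poincar\'e inequality for the random matrix
$H(X)$, which is Theorem \ref{thm_main} below. The proof in \cite{KK}, the only earlier
one that we know of, builds on \cite{K_moment} and \cite{kol_hess}. It computes the
Bakry-\'Emery curvature of the metric $D^2 \Phi$, dualizes the Bochner formula, and then
removes auxiliary assumptions by approximation. The last step relies on Caffarelli's
contraction theorem and on $C^{2,\alpha}$-estimates for the Monge-Amp\`ere equation.

\medskip Our argument never differentiates $H$. Take two perturbations of $\mu$. Let
$\nabla \Psi$ be the Brenier map from the first of them to the {\it image under $\nabla \Phi$}
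of the second. The relation $\nabla \Psi(X_0) = \nabla \Phi(X_1)$ couples the two perturbations.
Averaging the maps $\nabla \Phi$ and $\nabla \Psi$, we learn from the log-concavity of $\nu$
that the matrix $D^2 \Psi(X_0)$ is close to $H(X_0)$. Averaging their inverses, we learn from
the log-concavity of $\mu$ that the same matrix is close to $H(X_1)$. Hence $H(X_0)$ is
close to $H(X_1)$, and a Taylor expansion turns this into the Poincar\'e inequality.

\medskip The ingredients have a history. The averaging step is McCann's argument
\cite{mccann97}, applied along a generalized geodesic in the sense of
\cite[Chapter 9]{AGS}. The deficit in the determinant inequality was exploited in related
ways by Kolesnikov \cite{kol_sob} and Cordero-Erausquin \cite{cordero}, among others.
Our coupling is the one associated with the Bregman cost of $\Phi$. Convexity of entropy for
this coupling appears in Ahn and Chewi \cite{AC}, and its two interpolations, primal and
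dual, are studied by Kainth, Rankin and Wong \cite{KRW}. At the infinitesimal level, Han
and Zhu \cite{HZ} work with a pair of Euclidean Bochner identities, one at each end of the
transport, whose average is the integrated Bochner formula of the metric $D^2 \Phi$. Our two
midpoint inequalities may be viewed as a finite counterpart of that pair. The passage from a
transportation inequality to a Poincar\'e inequality follows Otto and Villani \cite{OV}.
What we add is the comparison of both deficits through the common matrix $D^2 \Psi$,
in Proposition \ref{prop_coupling}.

\medskip Section \ref{sec_pos} contains the linear algebra that we need. The coupling
is constructed in Section \ref{sec_mid} and linearized in Section \ref{sec_lin}, and the
statements above are deduced in Section \ref{sec_cor}. The results quoted without proof
are the basic facts on gradients of convex functions listed at the start of Section
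\ref{sec_mid}, and the Hoffman-Wielandt inequality. We denote by $p \mu$ the measure with
density $p$ relative to $\mu$, by $|\cdot|$ the Euclidean norm, and by $\| \cdot \|_{HS}$
the Hilbert-Schmidt norm.

\section{Positive-definite matrices}
\label{sec_pos}

The material in this section is classical, see \cite[Chapter 6]{bhatia} or
\cite[Section 2]{KK}, and we include the proofs. The cone $\Mp$ of symmetric,
positive-definite $n \times n$ matrices carries the Riemannian metric in which a symmetric
matrix $S$, regarded as a tangent vector at $A$, has length
$$ \| S \|_A = \| A^{-1/2} S A^{-1/2} \|_{HS} = \sqrt{\Tr \left[ (A^{-1} S)^2 \right]}. $$
Let $\dist$ be the resulting distance. For $A, B \in \Mp$ set
$$ J(A,B) = \frac{\det \left( (A+B)/2 \right)}{\sqrt{\det A \cdot \det B}}. $$
The logarithm of $J$ is known as the $S$-divergence, see Sra \cite{sra}.

\begin{lemma} \label{lem_J}
For all $A, B \in \Mp$ we have
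$\, J(A^{-1}, B^{-1}) = J(A,B) \geq \cosh \left( \dist(A,B) / 2 \right)$.
\end{lemma}

\begin{proof} Write $A = T T^t$ and $B = T \diag(e^{u_1}, \ldots, e^{u_n}) T^t$ with $T$
invertible and $u \in \RR^n$. Then $J(A,B) = \prod_i \cosh(u_i/2)$, and inverting both
matrices changes $u$ to $-u$. The curve $s \mapsto T \diag(e^{s u_1}, \ldots, e^{s u_n}) T^t$,
$0 \leq s \leq 1$, joins $A$ to $B$ with speed $|u|$, so $\dist(A,B) \leq |u|$. Finally,
$r \mapsto \cosh \sqrt{r} = \sum_k r^k / (2k)!$ is convex on $[0, \infty)$, whence
$$ \cosh a \, \cosh b = \frac{\cosh(a+b) + \cosh(a-b)}{2} \geq \cosh \sqrt{a^2 + b^2}
\qquad (a, b \in \RR). $$
By induction, $\prod_i \cosh(u_i/2) \geq \cosh(|u|/2)$.
\end{proof}

\begin{lemma} \label{lem_lip}
The map $\Lambda: \Mp \rightarrow \RR^n$ is $1$-Lipschitz, and so is the function
$A \mapsto \log(Av \cdot v)$ for any $v \neq 0$. Closed balls in $\Mp$ are compact.
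\end{lemma}

\begin{proof} Fix $A$ and a symmetric matrix $S = (s_{ij})$, and work in an orthonormal basis in
which $A = \diag(\lambda_1, \ldots, \lambda_n)$. From
$\log A = \int_0^\infty [ (1+r)^{-1} \Id - (A + r \, \Id)^{-1} ] dr$ we see that the derivative
of the matrix logarithm at $A$ in the direction $S$ has entries
$$ s_{ij} \int_0^\infty \frac{dr}{(\lambda_i + r)(\lambda_j + r)}. $$
By Cauchy-Schwarz the integral is at most $(\lambda_i \lambda_j)^{-1/2}$, so this derivative
has Hilbert-Schmidt norm at most $\| S \|_A$. Integrating along curves gives
$\| \log A - \log B \|_{HS} \leq \dist(A,B)$. The Hoffman-Wielandt inequality \cite{HW} says
that the Euclidean distance between the ordered spectra of two symmetric matrices is at most
their Hilbert-Schmidt distance. Thus $|\Lambda(A) - \Lambda(B)| \leq \dist(A,B)$.
In particular, matrices within distance $R$ of $\Id$ have their spectrum in $[e^{-R}, e^R]$,
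which gives the compactness. The derivative of $\log(Av \cdot v)$ in the direction $S$ is
$(Sv \cdot v) / (Av \cdot v)$. Its absolute value is at most the operator norm of
$A^{-1/2} S A^{-1/2}$, hence at most $\| S \|_A$.
\end{proof}

\section{Two midpoint inequalities}
\label{sec_mid}

Convex functions are taken to be lower semi-continuous, with values in $\RR \cup \{ +\infty \}$,
and $\phi^*$ is the Legendre transform of $\phi$. By Alexandrov's theorem, $\phi$ has a
second-order Taylor expansion at almost every point of the interior $\Omega_\phi$ of
$\{ \phi < \infty \}$, and this expansion defines $D^2 \phi$. We use the following
three facts. The first is from \cite{brenier, mccann95}. For the other two see
\cite[Section 4 and Appendix A]{mccann97}, or \cite[Chapters 2 and 4]{villani}.
None of them requires any smoothness or convexity of the densities.
\begin{enumerate}
\item[(a)] For any two probability densities $\rho, \rho'$ on $\RR^n$ there is a convex
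function $\phi$ whose gradient pushes $\rho(x) dx$ forward to $\rho'(y) dy$.
\item[(b)] For any such $\phi$ and for $\rho$-almost every $x$, the matrix $D^2 \phi(x)$ is
positive-definite, and with $y = \nabla \phi(x)$,
$$ \rho(x) = \rho'(y) \det D^2 \phi(x), \qquad \nabla \phi^*(y) = x, \qquad
D^2 \phi^*(y) = \left( D^2 \phi(x) \right)^{-1}. $$
In particular, $\nabla \phi^*$ pushes $\rho'(y) dy$ forward to $\rho(x) dx$.
\item[(c)] For any convex function $\phi$ and any Borel function $g \geq 0$ on $\RR^n$,
$$ \int_{\Omega_\phi} g(\nabla \phi(x)) \det D^2 \phi(x) \, dx \leq \int_{\RR^n} g(y) \, dy. $$
\end{enumerate}

The next lemma is McCann's computation, in which we keep the factor $J$ rather than
estimate it from below by one.

\begin{lemma} \label{lem_mid}
Let $\eta$ be a probability measure on $\RR^n$ with a log-concave density, and let $Z$ be a
random vector with a density. Assume that $\phi_0, \phi_1$ are convex functions such that
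$\nabla \phi_i(Z)$ has law $r_i \eta$ for $i=0,1$. Then
$$ \EE \, \frac{J \left( D^2 \phi_0(Z), D^2 \phi_1(Z) \right)}
{\sqrt{r_0(\nabla \phi_0(Z)) \, r_1(\nabla \phi_1(Z))}} \leq 1. $$
\end{lemma}

\begin{proof} Let $g$ and $\rho$ be the densities of $\eta$ and $Z$, and put
$\phi = (\phi_0 + \phi_1)/2$. By (b), $\rho$-almost every point lies in
$\Omega_{\phi_0} \cap \Omega_{\phi_1} \subseteq \Omega_\phi$ and satisfies
$0 < \rho = r_i(\nabla \phi_i) \, g(\nabla \phi_i) \det D^2 \phi_i$ for $i=0,1$.
At such a point, the log-concavity of $g$ yields
$$ g(\nabla \phi) \det D^2 \phi \, \geq \, \sqrt{g(\nabla \phi_0) \, g(\nabla \phi_1)} \, \det D^2 \phi
\, = \, \frac{J(D^2 \phi_0, D^2 \phi_1)}{\sqrt{r_0(\nabla \phi_0) \, r_1(\nabla \phi_1)}} \, \rho. $$
According to (c), the integral of the left-hand side is at most $\int g = 1$.
\end{proof}

\begin{proposition} \label{prop_coupling}
Let $p_0, p_1 \geq 0$ be Borel functions on $\RR^n$ with $\int p_0 d\mu = \int p_1 d\mu = 1$.
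Then there are random vectors $X_0, X_1$, with laws $p_0 \mu$ and $p_1 \mu$, such that
\begin{equation} \label{eq_key}
\EE \, \frac{\cosh \left( \frac{1}{4} \dist(H(X_0), H(X_1)) \right)}{\sqrt{p_0(X_0) \, p_1(X_1)}} \leq 1.
\end{equation}
\end{proposition}

\begin{proof} Set $q_i = p_i \circ \nabla \Phi^*$. By (b), the map $\nabla \Phi$ pushes
$p_i \mu$ to $q_i \nu$, and $\nabla \Phi^*$ pushes $q_i \nu$ back to $p_i \mu$. Use (a) to find
a convex function $\Psi$ whose gradient pushes $p_0 \mu$ to $q_1 \nu$. Let $X_0$ have law
$p_0 \mu$, and define
$$ Y_1 = \nabla \Psi(X_0), \qquad X_1 = \nabla \Phi^*(Y_1), \qquad M = D^2 \Psi(X_0),
\qquad w = \frac{1}{\sqrt{p_0(X_0) \, p_1(X_1)}}. $$
Then $Y_1$ has law $q_1 \nu$ and $X_1$ has law $p_1 \mu$. The laws of $X_0, X_1$ are
absolutely continuous with respect to $\mu$, and that of $Y_1$ with respect to $\nu$, so the
identities from (b) that we use below hold almost surely.

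\medskip First apply Lemma \ref{lem_mid} with $\eta = \nu$, $Z = X_0$ and
$(\phi_0, \phi_1) = (\Phi, \Psi)$. Here $r_i = q_i$. Since $q_0(\nabla \Phi(X_0)) = p_0(X_0)$
and $q_1(\nabla \Psi(X_0)) = p_1(X_1)$, we get
\begin{equation} \label{eq_target}
\EE \left[ w \, J(H(X_0), M) \right] \leq 1.
\end{equation}
Next apply it with $\eta = \mu$, $Z = Y_1$ and $(\phi_0, \phi_1) = (\Psi^*, \Phi^*)$.
The two gradients at $Y_1$ are $X_0$ and $X_1$, so $r_i = p_i$. The two Hessians at $Y_1$ are
$M^{-1}$ and $H(X_1)^{-1}$. As $J$ is unchanged by inversion,
\begin{equation} \label{eq_source}
\EE \left[ w \, J(M, H(X_1)) \right] \leq 1.
\end{equation}
For any $A, B, M \in \Mp$, the triangle inequality, the convexity of $\cosh$ and Lemma
\ref{lem_J} give
$$ \cosh \frac{\dist(A,B)}{4} \leq
\frac{1}{2} \left[ \cosh \frac{\dist(A,M)}{2} + \cosh \frac{\dist(M,B)}{2} \right]
\leq \frac{J(A,M) + J(M,B)}{2}. $$
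Hence (\ref{eq_key}) follows by averaging (\ref{eq_target}) and (\ref{eq_source}).
\end{proof}

\section{Linearizing the coupling inequality}
\label{sec_lin}

Let $\theta$ be the law of $H(X)$, a probability measure on $\Mp$. The following theorem
contains \cite[Theorem 5.1]{KK}.

\begin{theorem} \label{thm_main}
Let $\mu, \nu$ be absolutely-continuous, log-concave probability measures on $\RR^n$. Let
$F: \Mp \rightarrow \RR$ be locally-Lipschitz with $|\nabla F| \in L^2(\theta)$. Then
$F \in L^2(\theta)$ and
\begin{equation} \label{eq_poincare}
\int F^2 d\theta - \left( \int F d\theta \right)^2 \leq 4 \int |\nabla F|^2 d\theta.
\end{equation}
\end{theorem}

\begin{proof} Suppose first that $F$ is bounded and Lipschitz. We may assume that
$\int F d\theta = 0$ and that $\sigma = \| F \|_{L^2(\theta)} > 0$. Put $K = \sup |F|$.
For $0 < \eps < 1/(2K)$, apply Proposition \ref{prop_coupling} with
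$$ p_0 = 1 + \eps F \circ H, \qquad p_1 = 1 - \eps F \circ H. $$
The random matrices $A_0 = H(X_0)$ and $A_1 = H(X_1)$ have laws $(1 + \eps F) \theta$ and
$(1 - \eps F) \theta$. Write $\ell = \dist(A_0, A_1)$ and $w = (p_0(X_0) p_1(X_1))^{-1/2}$,
so that $(1 + \eps K)^{-1} \leq w \leq 2$. From $\cosh(\ell/4) \geq 1 + \ell^2/32$, from
(\ref{eq_key}) and from $1 - w \leq -\log w$,
\begin{align*}
\frac{\EE \ell^2}{32 (1 + \eps K)} \leq 1 - \EE w
& \leq \frac{1}{2} \int \left[ (1 + \eps F) \log (1 + \eps F) + (1 - \eps F) \log (1 - \eps F) \right] d\theta \\
& = \frac{\eps^2 \sigma^2}{2} + O(\eps^4).
\end{align*}
That is,
\begin{equation} \label{eq_W2}
\sqrt{\EE \ell^2} \leq 4 \eps \sigma + O(\eps^2).
\end{equation}
Fix $\delta > 0$, and consider the bounded, lower semi-continuous function
$$ G_\delta(A) = \sup_{0 < \dist(A,B) < \delta} \frac{|F(B) - F(A)|}{\dist(A,B)}. $$
Distinguishing the cases $\ell < \delta$ and $\ell \geq \delta$, we have
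$F(A_0) - F(A_1) \leq G_\delta(A_0) \ell + 2K \ell^2 / \delta^2$. Take expectations, and use
Cauchy-Schwarz and (\ref{eq_W2}):
\begin{align*}
2 \eps \sigma^2 = \EE \left[ F(A_0) - F(A_1) \right]
& \leq \sqrt{1 + \eps K} \, \| G_\delta \|_{L^2(\theta)} \sqrt{\EE \ell^2} + \frac{2K}{\delta^2} \EE \ell^2 \\
& \leq 4 \eps \sigma \| G_\delta \|_{L^2(\theta)} + O(\eps^2).
\end{align*}
Dividing by $2 \eps \sigma$ and letting $\eps \rightarrow 0$ gives
$\sigma \leq 2 \| G_\delta \|_{L^2(\theta)}$. As $\delta \rightarrow 0$, the function $G_\delta$
decreases to $|\nabla F|$, and (\ref{eq_poincare}) follows by bounded convergence.

\medskip For a general $F$ and for $R > 0$, define
$$ F_R(A) = \max \left \{ 0, 1 - \frac{\dist(\Id, A)}{R^2} \right \} \cdot
\max \left \{ -R, \min \{ F(A), R \} \right \}. $$
Then $|F_R(A) - F_R(B)| \leq |F(A) - F(B)| + \dist(A,B)/R$, and so
$|\nabla F_R| \leq |\nabla F| + 1/R$. The function $F_R$ is locally-Lipschitz, with compact
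support by Lemma \ref{lem_lip}. It is therefore bounded and Lipschitz, and it satisfies
(\ref{eq_poincare}). Since $F_R \rightarrow F$ pointwise as $R \rightarrow \infty$, Fatou's
lemma gives
$$ \frac{1}{2} \iint \left( F(A) - F(B) \right)^2 d\theta(A) d\theta(B)
\leq \liminf_{R \rightarrow \infty} \, 4 \int |\nabla F_R|^2 d\theta \leq 4 \int |\nabla F|^2 d\theta. $$
By Fubini's theorem $F \in L^2(\theta)$, and the double integral on the left, with its factor
$1/2$, is the variance of $F$.
\end{proof}

\section{Consequences of the coupling and of Theorem \ref{thm_main}}
\label{sec_cor}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}] Let $F = f \circ \Lambda$. By Lemma
\ref{lem_lip} and definition (\ref{eq_slope}), $F$ is locally-Lipschitz and
$|\nabla F| \leq |\nabla f| \circ \Lambda$. Thus Theorem \ref{thm2} follows from Theorem
\ref{thm_main}. Theorem \ref{thm1} is the case where $f$ is the $i$-th coordinate.
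\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}] We prove more generally that any $1$-Lipschitz
function $F$ on $\Mp$ satisfies
\begin{equation} \label{eq_exp}
\int \exp \left( \frac{1}{6} \left| F - \int F d\theta \right| \right) d\theta \leq 2.
\end{equation}
The argument is in the spirit of Maurey \cite{maurey}. Set $I_{\pm} = \int e^{\pm F/2} d\theta$.
When $F$ is bounded, use Proposition \ref{prop_coupling} with
$p_0 = e^{F \circ H / 2} / I_+$ and $p_1 = e^{-F \circ H / 2} / I_-$. With
$\ell = \dist(H(X_0), H(X_1))$ we obtain
$$ 1 \geq \sqrt{I_+ I_-} \; \EE \left[ e^{-\ell/4} \cosh(\ell/4) \right] \geq \frac{\sqrt{I_+ I_-}}{2}. $$
So $I_+ I_- \leq 4$, and this extends to unbounded $F$ by truncation and Fatou's lemma.
In particular $F$ is integrable, and we may assume that $\int F d\theta = 0$. By Jensen's
inequality $I_{\pm} \geq 1$, hence $I_{\pm} \leq 4$ and $\int e^{|F|/2} d\theta \leq 8$.
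Another application of Jensen's inequality yields (\ref{eq_exp}). Now take $F = f \circ \Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}] Let $h(A) = \log(Av \cdot v)$, which is $1$-Lipschitz
by Lemma \ref{lem_lip}. Parts (i) and (ii) are Theorem \ref{thm_main} for $F = h$ and
$F = f \circ h$, and part (iii) is (\ref{eq_exp}) for $F = f \circ h$.
\end{proof}

We close with two remarks. First, if $p_0$ and $p_1$ are normalized indicator functions, then
Proposition \ref{prop_coupling} gives a concentration inequality with no linearization at all:
for any non-empty Borel sets $U_0, U_1 \subseteq \Mp$,
$$ \theta(U_0) \, \theta(U_1) \leq \frac{1}{\cosh^2 \left( \dist(U_0, U_1)/4 \right)}. $$
Second, the constant $4$ in Theorems \ref{thm2} and \ref{thm_main} cannot be lowered. Let
$n=1$, let $\mu$ be the standard exponential law and let $\nu$ be uniform on $[0,1]$. Then
$\Phi'(x) = 1 - e^{-x}$ and $\Lambda(H(X)) = -X$. For $f(t) = e^{-at}$ with $0 < a < 1/2$, the
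ratio of $\Var[f(-X)]$ to $\EE f'(-X)^2$ equals $(1-a)^{-2}$, which tends to $4$ as
$a \rightarrow 1/2$. This example does not determine the best constant in Theorem \ref{thm1}.

\end{document}
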